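\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\thispagestyle{empty}
\centerline{\Large{\bf Eigenvalue inequalities for arbitrary functions}}
\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We determine all triples of real functions such that
$\tr h(A+B)\le \tr f(A)+\tr g(B)$ for Hermitian matrices of every order.
The criterion is scalar and independent of the dimension. When $h$ is
monotone or convex, it also characterizes the inequality
$h(A+B)\le Uf(A)U^*+Vg(B)V^*$ with unitary $U,V$. We then find all
continuous $h$ for which every scalar inequality $h(a+b)\le f(a)+g(b)$
extends to traces. Corresponding results are obtained for singular values
of sums and products.
\end{abstract}

{\bf AMS} classification: 15A42; 15A45; 47A63

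\vskip 1cm
{\bf 1. Introduction}
\vskip 10pt

We write ${\cal M}_n$ for the complex matrices of order $n$, ${\cal H}_n$
for the Hermitian ones, and ${\cal H}_n(I)$ for the Hermitian ones whose
eigenvalues belong to an interval $I$. The $j$-th largest and $j$-th
smallest eigenvalues of $A$ are $\lambda_j^\downarrow(A)$ and
$\lambda_j^\uparrow(A)$. The compression of $A$ to a subspace ${\cal E}$
is $A_{\cal E}$. We put $|X|=(X^*X)^{1/2}$ and $t_+=\max(t,0)$.

A function $h$ on an interval is {\it quasi-convex} if
$h(y)\le\max(h(x),h(z))$ whenever $x\le y\le z$. Monotone functions and
convex functions have this property.

Let $I,J$ be intervals and let $f,g,h$ be real functions on $I$, $J$, $I+J$.
No regularity is assumed unless stated. The scalar inequality
\begin{equation}
h(a+b)\le f(a)+g(b),\qquad a\in I,\ b\in J,
\end{equation}
has two natural matrix versions,
\begin{equation}
\tr h(A+B)\le \tr f(A)+\tr g(B)
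\end{equation}
and
\begin{equation}
h(A+B)\le Uf(A)U^*+Vg(B)V^*.
\end{equation}
We say that (2) or (3) {\it holds} if it is true for all $n$, all
$A\in{\cal H}_n(I)$ and all $B\in{\cal H}_n(J)$, with unitaries $U,V$
depending on $A,B$. Clearly (3) implies (2), and (2) implies (1).

For $f=g=h$ concave on $[0,\infty)$ with $f(0)\ge0$, inequality (2) is
due to Rotfel'd [18]. Aujla and Bourin [2] proved (3) when $f$ is also
monotone. For $f=g=h=|\cdot|$, (3) is a case of Thompson's triangle
inequality [19]. The survey [3] contains many results of this type.
Recently, Aouichaoui and Lee [1] refined the Aujla-Bourin theorem, Zhou
[21] used Horn's inequalities to pass from traces to unitary orbits, and
Kumar and Meka [17] treated traces of functions with convex second
derivative. All these results start from a convexity hypothesis. They
leave open which functions actually satisfy (2) or (3), and we know of no
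earlier answer.

For each fixed $n$, the possible spectra of $A$, $B$, $A+B$ are given by
the solution of Horn's problem [9,12,14]. However, no finite number of
orders is enough to test (2); see Proposition 2.5.

In Section 2 we characterize (2) completely. It holds exactly when (1) can
be refined to
$$
h(a+b)\le F(a,b)+G(a,b),\qquad F(a,b)\le f(a),\qquad G(a,b)\le g(b),
$$
where each of $F$, $G$, $F+G$ is monotone in one prescribed direction. The
same condition characterizes (3) for quasi-convex $h$ and arbitrary $f,g$.
One consequence is a sharp form of the Aujla-Bourin inequality for
nondecreasing functions, with no concavity assumption.

Section 3 describes the continuous $h$ for which (1) alone is always
sufficient. They are those for which
$$
r\longmapsto h(m+r)+h(m-r),\qquad r\ge0,
$$
is quasi-convex for every $m$. We also determine exactly when monotonicity
can be dropped from the Aujla-Bourin theorem. Section 4 concerns sums and
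products of non-Hermitian matrices.

\vskip 15pt
{\bf 2. Eigenvalue inequalities for arbitrary functions}
\vskip 10pt

The main result is the following.

\vskip 10pt
{\bf Theorem 2.1.} {\it The trace inequality $(2)$ holds if and only if
there are real functions $F,G$ on $I\times J$ such that
\begin{equation}
F(a,b)\le f(a),\quad G(a,b)\le g(b),\quad h(a+b)\le (F+G)(a,b),
\end{equation}
and, for $s\ge0$,
\begin{equation}
\begin{aligned}
F(a,b)&\le F(a,b+s),\\
G(a,b)&\le G(a-s,b),\\
(F+G)(a,b)&\ge (F+G)(a+s,b-s),
\end{aligned}
\end{equation}
each inequality being required whenever its arguments lie in $I\times J$.
If $h$ is quasi-convex, or if $f$, $g$ and $-h$ are all quasi-convex,
these conditions are also equivalent to $(3)$.}

\vskip 10pt
We call $(F,G)$ a {\it splitting} of $(f,g,h)$. For instance, if $f$ is
concave on $[0,\infty)$ and $f(0)\ge0$, then
$$
F(a,b)=f(a),\qquad G(a,b)=f(a+b)-f(a)
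$$
is a splitting of $(f,f,f)$. This gives the theorems of Rotfel'd and
Aujla-Bourin. Some hypothesis is needed in the last sentence of the
theorem, as Corollary 3.3 shows. We do not characterize (3) outside the
two cases stated there.

It is convenient to set
$$
d_1=(0,1),\quad d_2=(-1,0),\quad d_3=(1,-1),
$$
$$
u_1=F,\quad u_2=G,\quad u_3=-F-G.
$$
Then $u_1+u_2+u_3=0$, and (5) says that $u_k$ is nondecreasing in the
direction $d_k$.

The proof uses two known facts. The lines $x\in\mathbb{Z}$,
$y\in\mathbb{Z}$, $x-y\in\mathbb{Z}$ cut the triangle
$T_n=\{(x,y):0\le y\le x\le n\}$ into $n^2$ small triangles. A {\it hive}
is a concave function $H$ on $T_n$ which is affine on each small triangle.
Its {\it boundary} consists of the three nonincreasing lists
$$
\alpha_i=H(i,0)-H(i-1,0),\qquad \beta_i=H(n,i)-H(n,i-1),
$$
$$
\gamma_i=H(i,i)-H(i-1,i-1),\qquad 1\le i\le n.
$$

{\bf Fact 1.} (Klyachko [12], Knutson-Tao [14,15]; see also [4])
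{\it Three nonincreasing real $n$-tuples are the eigenvalues of $A$, $B$,
$A+B$ for some $A,B\in{\cal H}_n$ if and only if they form the boundary
of a hive.}

\vskip 10pt
Let $1\le r\le n$. Call three $r$-element subsets $K_1,K_2,K_3$ of
$\{1,\dots,n\}$ {\it intersecting} if, for any three complete flags
${\cal F}^k_1\subset\dots\subset{\cal F}^k_n=\mathbb{C}^n$ ($k=1,2,3$),
some $r$-dimensional subspace ${\cal E}$ satisfies
\begin{equation}
\dim({\cal E}\cap{\cal F}^k_i)\ge p\quad
\text{whenever $i$ is the $p$-th smallest element of $K_k$.}
\end{equation}
Triples with a nonzero Schubert intersection number are intersecting.
Hence the theorem of Friedland and Fulton on majorized sums gives:

\vskip 10pt
{\bf Fact 2.} ([7], [8, Theorem 1]) {\it Let $X_1,X_2,X_3\in{\cal H}_n$.
If $\sum_{k}\sum_{i\in K_k}\lambda_i^\uparrow(X_k)\ge0$ for all
intersecting triples, then $\sum_kU_kX_kU_k^*\ge0$ for some unitaries
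$U_k$.}

\vskip 10pt
We also need to build hives from signed weights in the plane. The next
lemma is essentially the reconstruction of a honeycomb from its diagram
[14]. We prove it in the form that we use.

\vskip 10pt
{\bf Lemma 2.2.} {\it Let $\mu:\R^2\to\mathbb{Z}$ have finite support, and
suppose that
\begin{equation}
\sum_{s\ge0}\mu(z-sd_k)\ge0,\qquad z\in\R^2,\ k=1,2,3.
\end{equation}
Suppose that the images of the signed measure $\mu$ under the maps
$(a,b)\mapsto a$, $b$, $a+b$ are the counting measures of nonincreasing
$n$-tuples $\alpha,\beta,\gamma$, with $n\ge1$. Then
$(\alpha,\beta,\gamma)$ is the boundary of a hive.}

\vskip 10pt
{\bf Proof.} Let $\ell(a,b)=\max(0,a,a+b)$ be the support function of
$T_1$, and put
$$
\varphi(z)=\sum_p\mu(p)\,\ell(p-z).
$$
The function $z\mapsto\ell(p-z)$ is locally affine off the three rays
$p+[0,\infty)d_k$. Draw the lines of directions $d_1,d_2,d_3$ through the
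support of $\mu$. Off these lines, $\varphi$ is locally affine with integer
gradient.

Let $z$ lie on exactly one of the lines, of direction $d_k$. Write the
equation of this line as $L=0$, where $L$ is $a$, $b$ or $a+b$ minus a
constant. Near $z$, the function $\varphi$ differs by an affine function from
$$
\frac12\,|L|\sum_{s\ge0}\mu(z-sd_k).
$$
By (7), $\varphi$ is therefore locally convex off a finite set. It is thus
convex on every line missing that set, and by continuity on $\R^2$.

Define the concave function
$$
H(w)=\inf_z\{\varphi(z)+\langle w,z\rangle\}.
$$
Since $\varphi(z)-n\ell(-z)$ is bounded, $H$ is finite exactly on $T_n$.
The infimum is then attained, because $\varphi$ is piecewise affine. So
$T_n$ is covered by the finitely many sets $-\partial\varphi(z)$, where
$\partial$ denotes the subdifferential, and $H$ is affine on each of them.

The support function of $\partial\varphi(z)$ is the directional derivative
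of $\varphi$ at $z$. It is linear, with integer coefficients, on each of
the six sectors bounded by the vectors $\pm d_k$. Hence, when
$-\partial\varphi(z)$ has interior points, it is a polygon with integer
vertices and with sides orthogonal to the $d_k$. Such a polygon is a union
of small triangles. Therefore $H$ is a hive.

By convex duality,
$$
\varphi(z)=\max\{H(w)-\langle w,z\rangle:\ w\in T_n\cap\mathbb{Z}^2\}.
$$
Fix $t\in\R$. Evaluating this identity at $z=(t,s)$, $(-s,t)$ and
$(t+s,-s)$ for large $s$, we obtain
\begin{align*}
\sum_i(\alpha_i-t)_+&=\max_{0\le j\le n}\{H(j,0)-jt\},\\
\sum_i\alpha_i+\sum_i(\beta_i-t)_+&=\max_{0\le j\le n}\{H(n,j)-jt\},\\
\sum_i(\gamma_i-t)_+&=\max_{0\le j\le n}\{H(j,j)-jt\}.
\end{align*}
A concave sequence is determined by its Legendre transform, so the
boundary of $H$ is $(\alpha,\beta,\gamma)$. \qquad $\Box$

\vskip 10pt
In the proof below, Step 2 applies linear duality to the weights of a
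honeycomb with fixed vertex positions. Dualizing with respect to the
positions, for fixed $n$, leads instead to Horn's inequalities; compare
[16]. Step 3 is the classical Schubert compression argument. Its use for
lifting trace inequalities, and the two-block device of Step 4, appear in
Zhou [21].

\vskip 10pt
{\bf Proof of Theorem 2.1.}

{\it Step 1: a splitting gives $(2)$.} Let $H$ be a hive whose boundary
$(\alpha,\beta,\gamma)$ lists the eigenvalues of $A$, $B$, $A+B$. Call a
small triangle {\it positive} if it is a translate of $T_1$, and
{\it negative} otherwise. Each boundary edge belongs to a positive
triangle, and each interior edge to one triangle of each kind.

Let $p_\tau=(a_\tau,b_\tau)$ be the gradient of $H$ on a small triangle
$\tau$. The increments of $H$ along the horizontal, vertical and diagonal
edges of $\tau$ are $a_\tau$, $b_\tau$ and $a_\tau+b_\tau$. We say that
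these edges have types $1,2,3$. If a positive $\tau$ and a negative $\tau'$
share an edge of type $k$, the concavity of $H$ gives
\begin{equation}
p_{\tau'}=p_\tau+sd_k\quad\text{for some } s\ge0.
\end{equation}
In particular, for a negative triangle, $a_{\tau'}$ equals the value of $a$
on the neighbour above it, and lies between the values on its two
neighbours in the same row. Induction from the bottom row shows that all
$a_\tau$ lie in $[\alpha_n,\alpha_1]$. Likewise, induction from the right
column shows that all $b_\tau$ lie in $[\beta_n,\beta_1]$. So every $p_\tau$
belongs to $I\times J$.

Now put
$$
\Sigma_k=\sum_{\tau\ \rm positive}u_k(p_\tau)
-\sum_{\tau\ \rm negative}u_k(p_\tau),
$$
and pair the triangles along their interior edges of type $k$. By (5) and
(8), each pair contributes at most $0$. There remain the $n$ positive
triangles with a boundary edge of type $k$. Applying (4) to them,
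$$
\Sigma_1\le\sum_if(\alpha_i),\qquad \Sigma_2\le\sum_ig(\beta_i),\qquad
\Sigma_3\le-\sum_ih(\gamma_i).
$$
As $\Sigma_1+\Sigma_2+\Sigma_3=0$, this proves (2).

\vskip 5pt
{\it Step 2: $(2)$ gives a splitting.} Conditions (4) confine $F(p)$ and
$G(p)$ to compact intervals depending on $p$. By Tychonoff's theorem, it
suffices to solve (4) and (5) on every finite set $S\subset I\times J$.

On $S$ we have a finite system of linear inequalities in the unknowns
$F(p),G(p)$. For each $k$ it contains inequalities of the two forms
\begin{equation}
u_k(p)\le c_k(p),\qquad u_k(p)-u_k(p+sd_k)\le0,
\end{equation}
where $c_1,c_2,c_3$ take the values $f(a),g(b),-h(a+b)$ at $(a,b)$.
Suppose that the system has no solution. By Farkas' lemma, some
nonnegative combination of these inequalities has zero left side and
negative right side. The left sides have integer coefficients, so the
multipliers which annihilate them form a rational cone. We may therefore
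take the multipliers to be integers.

Write the part of the left side coming from the index $k$ as
$\sum_p\mu_k(p)u_k(p)$. The coefficients of $F(p)$ and $G(p)$ in the total
vanish, so $\mu_1=\mu_2=\mu_3$. Call this function $\mu$. For each $k$,
(9) exhibits $\mu$ as a sum of terms $\delta_p$ and
$\delta_p-\delta_{p+sd_k}$ with $s\ge0$. Both kinds of terms satisfy (7)
for that $k$, and the second kind has mass zero on every line of direction
$d_k$.

Consequently the images of $\mu$ under $a$, $b$, $a+b$ are the counting
measures of finite lists $\alpha,\beta,\gamma$, which record the
inequalities of the first form that were used. All three lists have length
$n=\sum_p\mu(p)$, and the right side of our combination is
$$
\sum_if(\alpha_i)+\sum_ig(\beta_i)-\sum_ih(\gamma_i)<0.
$$
In particular $n\ge1$. Lemma 2.2 and Fact 1 now provide
$A\in{\cal H}_n(I)$ and $B\in{\cal H}_n(J)$ violating (2).

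\vskip 5pt
{\it Step 3: $(2)$ gives $(3)$ if $f,g,-h$ are quasi-convex.} Set
$$
(f_1,f_2,f_3)=(f,g,-h),\qquad (A_1,A_2,A_3)=(A,B,A+B),
$$
and $X_k=f_k(A_k)$. Order an orthonormal eigenbasis of $A_k$ so that the
corresponding values of $f_k$ are nondecreasing. Let ${\cal F}^k_i$ be the
span of the first $i$ vectors. Given an intersecting triple, choose
${\cal E}$ as in (6).

Let $i$ be the $p$-th element of $K_k$, and let $[c-\rho,c+\rho]$ be the
convex hull of the eigenvalues of $A_k$ on ${\cal F}^k_i$. By
quasi-convexity, $f_k\le\lambda_i^\uparrow(X_k)$ on this interval. For
$x\in{\cal E}\cap{\cal F}^k_i$,
$$
\|((A_k)_{\cal E}-c)x\|\le\|(A_k-c)x\|\le\rho\|x\|.
$$
By the minimax principle, $(A_k)_{\cal E}$ has at least $p$ eigenvalues in
the interval. Hence
$\lambda_p^\uparrow(f_k((A_k)_{\cal E}))\le\lambda_i^\uparrow(X_k)$.
Summing, and applying (2) to $A_{\cal E}$ and $B_{\cal E}$, we get
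$$
\sum_k\sum_{i\in K_k}\lambda_i^\uparrow(X_k)
\ge\sum_k\tr f_k((A_k)_{\cal E})\ge0.
$$
Fact 2 gives (3).

\vskip 5pt
{\it Step 4: $(2)$ gives $(3)$ if $h$ is quasi-convex.} Fix $A$ and $B$.
Let $a_0$ minimize $f$ on the spectrum of $A$, let $b_0$ minimize $g$ on
the spectrum of $B$, and put $c_0=a_0+b_0$. Subtracting constants from $f$
and $g$, and their sum from $h$, we may assume $f(a_0)=g(b_0)=0$. Then
$f(A),g(B)\ge0$ and $h(c_0)\le0$. Define
$$
f_R(a)=\Big(\inf_{t\in I,\,t\ge a}f(t)\Big)_+,\qquad
g_R(b)=\Big(\inf_{t\in J,\,t\ge b}g(t)\Big)_+.
$$
Let $h_R(c)=h(c)_+$ for $c\ge c_0$, and $h_R(c)=0$ for $c<c_0$. These
three functions are nonnegative and nondecreasing. For $h_R$ this follows
from quasi-convexity and $h(c_0)\le0$.

We claim that $(f_R,g_R,h_R)$ satisfies (2). Let $A',B'$ be Hermitian with
spectra in $I,J$, and let ${\cal E}$ be the range of $h_R(A'+B')$. We may
suppose ${\cal E}\ne0$. Given $\varepsilon>0$, we can increase the
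eigenvalues of $A'_{\cal E}$ within $I$ to obtain $A''\ge A'_{\cal E}$ with
$$
\tr f(A'')\le\tr f_R(A'_{\cal E})+\varepsilon\le\tr f_R(A')+\varepsilon.
$$
The last inequality follows from interlacing. Choose $B''$ in the same way.
Since $A''+B''\ge(A'+B')_{\cal E}$, the function $h_R$ is positive, and
hence equal to $h$, on the spectrum of $A''+B''$. Thus
$$
\tr h_R(A'+B')\le\tr h(A''+B'')\le\tr f_R(A')+\tr g_R(B')+2\varepsilon,
$$
which proves the claim.

By Step 3, $(f_R,g_R,h_R)$ satisfies (3). So does the nonincreasing triple
$(f_L,g_L,h_L)$, defined in the same way with the order of the real line
reversed. At each eigenvalue of $A$, one of $f_R,f_L$ vanishes and the
other is at most $f$. Hence $f_R(A)\oplus f_L(A)$ is dominated by a unitary
conjugate of $f(A)\oplus0$, and similarly for $B$. Moreover
$h_R(A+B)\oplus h_L(A+B)$ is unitarily equivalent to $h(A+B)_+\oplus0$.
The direct sum of the two inequalities therefore gives
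$$
h(A+B)_+\oplus0\le W_1(f(A)\oplus0)W_1^*+W_2(g(B)\oplus0)W_2^*
$$
with $W_1,W_2$ unitary. Compressing to the first summand,
$$
h(A+B)\le Z_1f(A)Z_1^*+Z_2g(B)Z_2^*
$$
for some contractions $Z_1,Z_2$. For $X\ge0$ and a contraction $Z$, the
matrix $ZXZ^*$ is unitarily equivalent to $X^{1/2}Z^*ZX^{1/2}\le X$. This
yields (3). \qquad $\Box$

\vskip 10pt
As a first application we remove concavity from the Aujla-Bourin theorem.
Let $f$ be nondecreasing on an interval $I$ which is unbounded above. For
$b\ge0$ put
\begin{equation}
\omega_f(b)=\sup\sum_{i=1}^k\big(f(y_i)-f(x_i)\big),
\end{equation}
the supremum being over all finite sequences
$x_1\le y_1\le\dots\le x_k\le y_k$ in $I$ with $\sum(y_i-x_i)\le b$.

\vskip 10pt
{\bf Corollary 2.3.} {\it Suppose that $\omega_f$ is finite. For all
$A\in{\cal H}_n(I)$ and $B\ge0$ there are unitaries $U,V$ such that
$$
f(A+B)\le Uf(A)U^*+V\omega_f(B)V^*.
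$$
Any function $g$ with $g(0)=0$ which can replace $\omega_f$, even under the
trace, satisfies $g\ge\omega_f$.}

\vskip 10pt
If $f$ is concave on $[0,\infty)$, then $\omega_f=f-f(0)$. If
$f(t)={\rm sgn}(t)|t|^p$ on $\R$ with $0<p<1$, then
$\omega_f(b)=2^{1-p}b^p$. The trace form of the corollary is closely
related to the spectral shift bound of Hundertmark and Simon [10].

\vskip 10pt
{\bf Proof.} Let $F(a,b)=f(a)$, and let $G(a,b)$ be the supremum (10)
restricted to $x_1\ge a$. Then $G(a,b)\le\omega_f(b)$, and $G$ is
nonincreasing in $a$. Adjoining the interval $[a,a+s]$ to a family of
intervals shows that
$$
f(a)+G(a,b)\ge f(a+s)+G(a+s,b-s),\qquad 0\le s\le b.
$$
For $s=b$ the right side is $f(a+b)$. So $(F,G)$ is a splitting of
$(f,\omega_f,f)$, and Theorem 2.1 applies.

For optimality, take a sequence as in (10). After increasing $y_k$ we may
assume $\sum(y_i-x_i)=b$. By the classical converse of rank one
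interlacing, there are a Hermitian $A$ with eigenvalues $x_i$ and a matrix
$B\ge0$ of rank at most one such that $A+B$ has eigenvalues $y_i$. Then
$\tr B=b$, so $\sum(f(y_i)-f(x_i))\le g(b)$. \qquad $\Box$

\vskip 10pt
For piecewise affine functions, a single linear program decides (2) in all
dimensions.

\vskip 10pt
{\bf Corollary 2.4.} {\it Let $I=J=[0,N]$ with $N$ a positive integer, and
let $f,g,h$ be continuous and affine between consecutive integers. Then
$(2)$ holds if and only if $(4)$ and $(5)$ can be solved on the $(N+1)^2$
integer points of $I\times J$.}

\vskip 10pt
{\bf Proof.} Necessity follows by restricting a splitting. Conversely,
triangulate the square by the lines $a\in\mathbb{Z}$, $b\in\mathbb{Z}$,
$a+b\in\mathbb{Z}$, and extend $F,G$ affinely to each triangle. Conditions
(4) persist because $f(a)$, $g(b)$, $h(a+b)$ are affine there. Conditions
(5) persist because each triangle has an edge parallel to each $d_k$.
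\qquad $\Box$

\vskip 10pt
By contrast, testing matrices of bounded order cannot decide (2).

\vskip 10pt
{\bf Proposition 2.5.} {\it For every $N\ge1$ there are nondecreasing
$f,g,h$ for which $(3)$ is true in all orders $n\le N$, while $(2)$ fails
in order $N+1$.}

\vskip 10pt
{\bf Proof.} Take $f(t)=h(t)=\lfloor t\rfloor$ on $\R$, $g(0)=0$, and
$g(b)=b+N$ for $b>0$. If $n\le N$ and $B\ge0$ is nonzero, then
$$
\tr\lfloor A+B\rfloor\le\tr A+\tr B\le\tr\lfloor A\rfloor+n+\tr B
\le\tr\lfloor A\rfloor+\tr g(B).
$$
The case $B=0$ is trivial. Step 3 uses (2) only in orders at most $n$, so
(3) is true for $n\le N$.

For $n=N+1$, take $0<\varepsilon<1/n$. Let $A$ have eigenvalues
$j-\varepsilon$, $1\le j\le n$, and choose $B\ge0$ of rank one so that $A+B$
has eigenvalues $1,\dots,n$. Then (2) would say $N+1\le N+n\varepsilon$.
\qquad $\Box$

\vskip 15pt
{\bf 3. Eigenvalue inequalities from scalar inequalities}
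\vskip 10pt

For many functions $h$ no splitting has to be exhibited. Say that a function
$h$ on an interval $K$ has {\it property} (Q) if, for every $m\in K$,
$$
\psi_m(r)=h(m+r)+h(m-r)
$$
is quasi-convex on $\{r\ge0:\ m\pm r\in K\}$.

\vskip 10pt
{\bf Theorem 3.1.} {\it For a continuous function $h$ on an interval $K$,
the following are equivalent. In {\rm (ii)} and {\rm (iii)}, $I,J$ range
over all intervals with $I+J\subset K$.

{\rm (i)} $h$ has property {\rm (Q)}.

{\rm (ii)} For all $n$ and all $A\in{\cal H}_n(I)$, $B\in{\cal H}_n(J)$,
with eigenvalues $\alpha_i$, $\beta_i$,
$$
\tr h(A+B)\le\max_\sigma\sum_{i=1}^nh(\alpha_i+\beta_{\sigma(i)}),
$$
where $\sigma$ runs over the permutations.

{\rm (iii)} Any functions $f$ on $I$ and $g$ on $J$ which satisfy $(1)$
also satisfy $(2)$.

\noindent If $h$ is quasi-convex, one may replace $(2)$ by $(3)$ in
{\rm (iii)}.}

\vskip 10pt
The following continuous functions have property (Q).

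(a) Convex functions and concave functions. Here $\psi_m$ is monotone.

(b) $C^2$ functions with convex second derivative. Here $\psi_m''$ is
nondecreasing and $\psi_m'(0)=0$, so $\psi_m'$ can only change sign from
negative to positive.

(c) Odd functions on $\R$ which are convex or concave on $[0,\infty)$. For
$r\ge m\ge0$ we have $\psi_m(r)=h(r+m)-h(r-m)$. This is monotone in the
same sense as $\psi_m$ on $[0,m]$. Also $\psi_{-m}=-\psi_m$.

(d) Even functions on $\R$ which are nondecreasing and concave on
$[0,\infty)$. Here $\psi_m$ is nonincreasing on $[0,|m|]$ and nondecreasing
afterwards.

For class (b), statement (ii) also follows from Kumar and Meka
[17, Theorem 9]. The model for (ii) is Fiedler's bound for $\det(A+B)$ [6];
see also Drury [5]. The openness argument in the proof goes back to
Horn [9].

\vskip 10pt
{\bf Proof.} (i) $\Rightarrow$ (ii). We use induction on $n$, the case
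$n=1$ being trivial. Let $n\ge2$. Let $\Gamma\subset\R^n$ be the compact set
of eigenvalue lists, in any order, of the sums $A'+B'$, where $A',B'$ are
unitary conjugates of $A,B$. It lies in the hyperplane $\Pi$ of vectors
with sum $\tr(A+B)$. Let $\Gamma_0\subset\Gamma$ consist of the lists that
arise from a pair $A',B'$ with a common nontrivial invariant subspace.

Every point of $\Gamma\setminus\Gamma_0$ is interior to $\Gamma$ in $\Pi$.
Indeed, let $A',B'$ realize such a point. A Hermitian matrix orthogonal to
all $[X,A']+[Y,B']$, with $X,Y$ skew-Hermitian, commutes with $A'$ and $B'$.
It is therefore scalar. So $(U,V)\mapsto UA'U^*+VB'V^*$ is a submersion at
the identity into the Hermitian matrices of trace $\tr(A+B)$, and its image
contains a neighbourhood of $A'+B'$ there.

Put $\Phi(\gamma)=\sum_ih(\gamma_i)$. Suppose that no maximizer of $\Phi$ on
$\Gamma$ lies in $\Gamma_0$, and take a maximizer $\gamma$ of least
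Euclidean norm. Its coordinates are not all equal, since two matrices with
scalar sum commute. So we may write $\gamma=\gamma(r_0)$ with $r_0>0$, where
$$
\gamma(r)=(m+r,\,m-r,\,\gamma_3,\dots,\gamma_n).
$$
Let $[r_-,r_+]$ be the connected component of $r_0$ in the compact set
$\{r\ge0:\gamma(r)\in\Gamma\}$. By the previous paragraph, $r_-<r_0<r_+$ and
$\gamma(r_+)\in\Gamma_0$. Thus $\gamma(r_+)$ is not a maximizer. Neither is
$\gamma(r_-)$, whose norm is smaller than that of $\gamma$. Hence
$\psi_m(r_0)>\max(\psi_m(r_-),\psi_m(r_+))$, contrary to (Q).

The maximum is therefore attained by a pair which is a direct sum of two
smaller pairs. The induction hypothesis applies to each of them.

(ii) $\Rightarrow$ (iii) follows by summing (1).

(iii) $\Rightarrow$ (i). Let $0\le r_1<r_0<r_2$ with $m\pm r_2\in K$. Put
$$
\alpha_{1,2}=m\pm\frac{r_2+r_1}2,\qquad \beta_{1,2}=\pm\frac{r_2-r_1}2,
$$
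and $I=[\alpha_2,\alpha_1]$, $J=[\beta_2,\beta_1]$. The two ways of adding
diagonal matrices with these eigenvalues give the spectra $m\pm r_1$ and
$m\pm r_2$. By continuity, some $A,B\in{\cal H}_2$ with these eigenvalues
have a sum with spectrum $m\pm r_0$.

By duality for the assignment problem, there are numbers $x_i,y_j$ with
$h(\alpha_i+\beta_j)\le x_i+y_j$ and
$$
x_1+x_2+y_1+y_2=\max(\psi_m(r_1),\psi_m(r_2)).
$$
Set $f(\alpha_i)=x_i$ and $g(\beta_j)=y_j$. At all other points give $f,g$ a
constant value so large that (1) holds. Then (2) reads
$\psi_m(r_0)\le\max(\psi_m(r_1),\psi_m(r_2))$.

The last assertion follows from Theorem 2.1. \qquad $\Box$

\vskip 10pt
Class (c) is stable under $h\mapsto-h$, so we obtain two-sided bounds.

\vskip 10pt
{\bf Corollary 3.2.} {\it Let $h$ be continuous and odd on $\R$, and convex
or concave on $[0,\infty)$. For $A,B\in{\cal H}_n$ with eigenvalues
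$\alpha_i,\beta_i$,
$$
\min_\sigma\sum_ih(\alpha_i+\beta_{\sigma(i)})\le\tr h(A+B)
\le\max_\sigma\sum_ih(\alpha_i+\beta_{\sigma(i)}).
$$}

This covers ${\rm sgn}(t)|t|^p$ for all $p>0$, as well as $\tanh t$ and
$\eta(t)=t\log|t|$. For example, $|\eta(a+b)-\eta(a)-\eta(b)|$ equals
$\max(|a|,|b|,|a+b|)$ times a binary entropy. Hence
$$
|\tr\eta(A+B)-\tr\eta(A)-\tr\eta(B)|\le(\log2)\,\tr(|A|+|B|),
$$
with equality for $A=B\ge0$. Estimates of this kind go back to Kalton [11].

Bourin and Lee [3] asked whether monotonicity is needed in the
Aujla-Bourin theorem. T.~Zhang showed that it cannot simply be omitted; see
[1, Section 4]. The exact condition is as follows.

\vskip 10pt
{\bf Corollary 3.3.} {\it Let $f$ be continuous and concave on $[0,\infty)$
with $f(0)\ge0$. Then $(3)$ holds with $g=h=f$ if and only if $f$ is
nondecreasing or $\sup f\le2f(0)$.}

\vskip 10pt
{\bf Proof.} The nondecreasing case is the theorem of [2]. Otherwise $f$
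tends to $-\infty$ and attains its maximum at some $t_0$. Choose $t>t_0$
with $f(t)\le f(0)$. If $P,Q\in{\cal H}_2$ are rank one projections at angle
$\theta$, then $tP+tQ$ has eigenvalues $t(1\pm\cos\theta)$. We can arrange
that one of them is $t_0$. Since $f(tP)$ and $f(tQ)$ are at most $f(0)$,
inequality (3) forces $f(t_0)\le2f(0)$.

Conversely, suppose $\sup f\le2f(0)$. The concave function
$f_0=\min(f,f(0))$ is largest at $0$, so it is nonincreasing. We check that
$$
f(a+b)\le f_0(a)+f_0(b).
$$
If both $f(a),f(b)\ge f(0)$, this is the hypothesis. If both are less than
$f(0)$, it is scalar subadditivity. If $f(a)<f(0)\le f(b)$, then $f$ is
nonincreasing on $[a,\infty)$, so $f(a+b)\le f(a)\le f(a)+f(0)$.

By Theorem 3.1, the triple $(f_0,f_0,f)$ satisfies (2). Since $f_0$ and $-f$
are quasi-convex, it satisfies (3) by Theorem 2.1. Finally $f_0\le f$.
\qquad $\Box$

\vskip 15pt
{\bf 4. Triangle and Young type inequalities}
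\vskip 10pt

Thompson's triangle inequality [19] holds for arbitrary matrices, and so
do its concave versions; see [3,20]. Splittings describe all inequalities
of this form with nondecreasing functions.

\vskip 10pt
{\bf Theorem 4.1.} {\it Let $f,g,h$ be nondecreasing on $[0,\infty)$. The
following are equivalent.

{\rm (i)} For all $n$ and all $X,Y\in{\cal M}_n$ there are unitaries $U,V$
such that
$$
h(|X+Y|)\le Uf(|X|)U^*+Vg(|Y|)V^*.
$$

{\rm (ii)} The even extensions of $f,g,h$ have a splitting on $\R^2$.

\noindent If $h$ is continuous and $h(|t|)$ has property {\rm (Q)}, they
are also equivalent to $h(a+b)\le f(a)+g(b)$ for $a,b\ge0$.}

\vskip 10pt
By (a) and (d) of Section 3, the last assertion covers every continuous
nondecreasing $h$ which is convex or concave.

\vskip 10pt
{\bf Proof.} Applying (i) to Hermitian matrices gives (ii), by Theorem 2.1.
Assume (ii). The eigenvalues of
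$\left(\begin{smallmatrix}0&X^*\\X&0\end{smallmatrix}\right)$ are the
singular values of $X$ and their negatives. So Theorem 2.1 gives, in every
order,
\begin{equation}
\tr h(|X+Y|)\le\tr f(|X|)+\tr g(|Y|).
\end{equation}

Put $Z=X+Y$. Form three flags from eigenvectors of $|X|$ and $|Y|$ in
increasing order of eigenvalues, and of $|Z|$ in decreasing order. Given an
intersecting triple of $r$-element sets, choose ${\cal E}$ as in (6). Let
$W$ be an $n\times r$ isometry with range ${\cal E}$, and $W'$ an
$n\times r$ isometry whose range contains $Z{\cal E}$. Set $X'=W'^*XW$ and
$Y'=W'^*YW$. Then
$$
\|X'v\|\le\|XWv\|,\qquad \|Y'v\|\le\|YWv\|,\qquad \|(X'+Y')v\|=\|ZWv\|.
$$
Let $i,j,k$ be the $p$-th elements of $K_1,K_2,K_3$. By (6) and the minimax
principle,
$$
\lambda_p^\uparrow(|X'|)\le\lambda_i^\uparrow(|X|),\quad
\lambda_p^\uparrow(|Y'|)\le\lambda_j^\uparrow(|Y|),\quad
\lambda_p^\downarrow(|X'+Y'|)\ge\lambda_k^\downarrow(|Z|).
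$$
Thus (11) for $X',Y'$ gives the hypothesis of Fact 2 for $f(|X|)$, $g(|Y|)$
and $-h(|Z|)$. This proves (i).

The last assertion follows from Theorems 3.1 and 2.1, since
$h(|a+b|)\le h(|a|+|b|)$. \qquad $\Box$

\vskip 10pt
There is a parallel statement for products.

\vskip 10pt
{\bf Theorem 4.2.} {\it Let $f,g,h$ be real functions on $(0,\infty)$, with
$h$ quasi-convex. The following are equivalent.

{\rm (i)} For all $n$ and all invertible $X,Y\in{\cal M}_n$ there are
unitaries $U,V$ such that
$$
h(|XY|)\le Uf(|X|)U^*+Vg(|Y|)V^*.
$$

{\rm (ii)} The triple $(f\circ\exp,\,g\circ\exp,\,h\circ\exp)$ has a
splitting on $\R^2$.

\noindent If $h$ is continuous and $h\circ\exp$ has property {\rm (Q)},
they are also equivalent to $h(ab)\le f(a)+g(b)$ for $a,b>0$.}

\vskip 10pt
The last assertion applies, for instance, to all powers $t^p$ and to
$\log(1+t)$. It also applies to $h(t)=t/(1+t)$, for which $h(e^t)-1/2$
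belongs to class (c) and is neither convex nor concave.

\vskip 10pt
{\bf Proof.} By a theorem of Klyachko [13], real lists
$\alpha,\beta,\gamma$ are the eigenvalues of Hermitian matrices $A$, $B$,
$A+B$ if and only if $e^\alpha,e^\beta,e^\gamma$ are the singular values of
matrices $X$, $Y$, $XY$. The existence of the unitaries in (i), or in (3),
depends only on these lists. So (i) is equivalent to (3) for the triple in
(ii). Since $h\circ\exp$ is quasi-convex, Theorems 2.1 and 3.1 finish the
proof. \qquad $\Box$

\vskip 15pt
{\bf References}
{\small
\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\setlength{\itemsep}{0pt}
\item M.\,A. Aouichaoui and E.-Y. Lee, Solutions to some open problems in
matrix analysis, arXiv:2609.20094.
\item J.\,S. Aujla and J.-C. Bourin, Eigenvalue inequalities for convex and
log-convex functions, Linear Algebra Appl. 424 (2007) 25--35.
\item J.-C. Bourin and E.-Y. Lee, Unitary orbits of Hermitian operators with
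convex or concave functions, Bull. Lond. Math. Soc. 44 (2012) 1085--1102.
\item A.\,S. Buch, The saturation conjecture (after A. Knutson and T. Tao),
Enseign. Math. 46 (2000) 43--60.
\item S.\,W. Drury, On symmetric functions of the eigenvalues of the sum of
two Hermitian matrices, Linear Algebra Appl. 176 (1992) 211--222.
\item M. Fiedler, Bounds for the determinant of the sum of Hermitian
matrices, Proc. Amer. Math. Soc. 30 (1971) 27--31.
\item S. Friedland, Finite and infinite dimensional generalizations of
Klyachko's theorem, Linear Algebra Appl. 319 (2000) 3--22.
\item W. Fulton, Eigenvalues of majorized Hermitian matrices and
Littlewood-Richardson coefficients, Linear Algebra Appl. 319 (2000) 23--36.
\item A. Horn, Eigenvalues of sums of Hermitian matrices, Pacific J. Math.
12 (1962) 225--241.
\item D. Hundertmark and B. Simon, An optimal $L^p$-bound on the Krein
spectral shift function, J. Anal. Math. 87 (2002) 199--208.
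\item N.\,J. Kalton, Trace-class operators and commutators, J. Funct. Anal.
86 (1989) 41--74.
\item A.\,A. Klyachko, Stable bundles, representation theory and Hermitian
operators, Selecta Math. 4 (1998) 419--445.
\item A.\,A. Klyachko, Random walks on symmetric spaces and inequalities for
matrix spectra, Linear Algebra Appl. 319 (2000) 37--59.
\item A. Knutson and T. Tao, The honeycomb model of $GL_n(\mathbb{C})$ tensor
products I, J. Amer. Math. Soc. 12 (1999) 1055--1090.
\item A. Knutson and T. Tao, Honeycombs and sums of Hermitian matrices,
Notices Amer. Math. Soc. 48 (2001) 175--186.
\item A. Knutson, T. Tao and C. Woodward, The honeycomb model of
$GL_n(\mathbb{C})$ tensor products II, J. Amer. Math. Soc. 17 (2004) 19--48.
\item R. Kumar and R. Meka, A non-commutative binomial theorem, extensions,
and applications, arXiv:2611.33774.
\item S.\,Yu. Rotfel'd, The singular numbers of the sum of completely
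continuous operators, Topics in Mathematical Physics 3 (1969) 73--78.
\item R.\,C. Thompson, Convex and concave functions of singular values of
matrix sums, Pacific J. Math. 66 (1976) 285--290.
\item M. Uchiyama, Subadditivity of eigenvalue sums, Proc. Amer. Math. Soc.
134 (2006) 1405--1412.
\item J. Zhou, From majorization to Horn and unitary-orbit inequalities,
arXiv:2609.05854.
\end{enumerate}
}

\end{document}
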